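\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of non-linear smoothing]{A Short Proof of Non-linear Smoothing for the Periodic Generalized Non-linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McConnell's smoothing theorem for the Schr\"odinger equation on the circle with non-linearity $|u|^{p-1}u$, where $p\geq5$ is odd. Bounding each Fourier mode through its total variation in time reduces the theorem to one inequality for non-negative sequences, and that inequality follows from the linear Strichartz estimates. For data in $H^s$ with $s>\frac{p-3}{2(p-1)}$, the argument gains any $\varepsilon<\min(s,1)$ derivatives on the whole interval of existence. This contains McConnell's range.
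\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq5$ be an odd integer. This paper concerns the initial value problem
\begin{equation}\tag{p-NLS}\label{NLS}
\begin{cases}
iu_t+u_{xx}\pm|u|^{p-1}u=0,\\
u(x,0)=u_0\in H^s(\T),
\end{cases}
\end{equation}
on $\T=\R/2\pi\Z$. We write $W_t=e^{it\partial_x^2}$ and
\[
s_c=\frac{p-5}{2(p-1)},\qquad s_*=\frac{p-3}{2(p-1)}=\frac12-\frac1{p-1}.
\]
The first exponent is the scaling index. For $s>s_c$ the problem is locally well-posed in Bourgain's spaces $X^{s,b}_T$, with $b$ slightly larger than $\frac12$; see \cite{Bou93,ETbook}. As usual, a \emph{solution} on $[-T,T]$ will mean a distributional solution that lies in $X^{s,b}_T$ for some $b>\frac12$.

Non-linear smoothing is the statement that a solution differs from a free wave by a function more regular than the data. On the circle, the free wave must first be corrected by a phase. Erdo\u{g}an and Tzirakis proved smoothing for the periodic KdV equation \cite{ETkdv}, using the differentiation by parts of Babin, Ilyin and Titi \cite{BIT}, and for the cubic NLS \cite{ETtalbot}. The gain in the cubic case was raised to a full derivative in \cite{KST,EGT}. Oh and Stefanov \cite{OS} treated the generalized KdV equation, and Isom, Mantzavinos and Stefanov \cite{IMS} the derivative NLS.

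For \eqref{NLS}, McConnell \cite[Theorem 1]{McC} proved that if $s>s_*$, then on a sufficiently short time interval there is smoothing of every order
\begin{equation}\label{oldrange}
0<\varepsilon<\min\Big((p-1)s-\frac{p-3}{2},\ s-s_c,\ 1\Big).
\end{equation}
His proof applies a gauge transformation and then a normal form transformation. The new unknown is controlled by five multilinear estimates, two of them of degree $2p-1$, and a short-time absorption argument. Chen, Xiang, Zhang and Zhao \cite{CXZZ} later gave a more elementary proof of a weaker statement, which they use with $s\geq1$ and a gain of at most $\frac14$. At higher regularity, a gain of one derivative modulo the gauge also plays a role in KAM theory; see \cite{BP} and its references.

We prove McConnell's theorem in the following stronger form.

\begin{theorem}\label{main}
Let $p\geq5$ be odd, let $s>\frac{p-3}{2(p-1)}$, and let $u$ be a solution of \eqref{NLS} on $[-T,T]$. Put
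\[
\theta(t)=\pm\frac{p+1}{4\pi}\int_0^t\|u(t')\|_{L^{p-1}(\T)}^{p-1}\,dt'.
\]
Then for every $0<\varepsilon<\min(s,1)$,
\[
u-e^{i\theta(t)}W_tu_0\in C\big([-T,T];H^{s+\varepsilon}(\T)\big).
\]
Its norm in this space is at most $C(R+R^p)^p$, where $R=\|u\|_{X^{s,b}_T}$ and $C=C(p,s,b,\varepsilon,T)$.
\end{theorem}

Since $s_c\geq0$, the range of $\varepsilon$ contains \eqref{oldrange}. At $s=1$, for example, it is $\varepsilon<1$ in place of $\varepsilon<\frac{p+3}{2(p-1)}$. The phase $\theta$ is that of \cite{McC}. It is a $C^1$ function, because $H^s\subset L^{p-1}$ for $s>s_*$.

The idea of the proof is as follows. Let $a_k(t)$ be the Fourier coefficients of $e^{-i\theta}W_{-t}u$. The increment $a_k(t)-a_k(0)$ is a sum of oscillatory integrals of products of the $a_j$. A normal form argument integrates by parts and substitutes the equation for the derivatives $a_j'$, which produces new multilinear terms. We instead absorb these derivatives into the numbers
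\[
V_j=|a_j(0)|+\int_{-T}^T|a_j'(t)|\,dt.
\]
Boundary terms, remainders and resonant terms are then all bounded by a single time-independent expression of degree $p$ in $V$. The sequence $V$ only has to be almost as regular as $u_0$, and this follows from H\"older's inequality and the linear Strichartz estimates. We need no normal form change of unknown, dyadic decomposition, estimate in $X^{s,b}$ with $b<\frac12$, or smallness of $T$.

\begin{remark}
Several ingredients are borrowed. The gauge comes from \cite{McC}. Lemma \ref{dichotomy} is a variant of \cite[Lemma 2]{McC}, which follows \cite{IMS,OS}, and the use of Strichartz estimates when several frequencies are large also appears in \cite{McC}. Integration by parts in time is the basic step of \cite{BIT,ETkdv}, and estimates on level sets of the resonance function are used in \cite{Kis,BGR}. Our contribution is the reduction in Lemma \ref{reduction} together with the estimate in Lemma \ref{key}. Apart from textbook facts, the proof quotes only the Strichartz estimates \eqref{Str}.
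\end{remark}

\begin{remark}
The proof of the smoothing uses only that $u\in C_tH^s$ and that $|u|^{p-1}u\in L^1_tH^r$ for all $r<s$. These conditions do not change when $u$ is multiplied by $e^{-i\theta}$. So it makes no difference whether one places $u$ in $X^{s,b}_T$ or, as in \cite{McC}, its gauge transform. For $s>\frac12$ the second condition follows from the first.
\end{remark}

Section \ref{background} fixes notation and proves a product estimate. Section \ref{resonant} introduces the gauge and splits the frequencies into two cases. Section \ref{timeind} removes the time variable, and Section \ref{mainlemma} proves the resulting inequality and the theorem. The application to global attractors in \cite{McC} is not revisited.

\section{Smoothing}

\subsection{Background}\label{background}

We write $\widehat f_k=\frac1{2\pi}\int_\T fe^{-ikx}\,dx$ and $\jb{k}=1+|k|$, and we let $J^s$ be the Fourier multiplier with symbol $\jb{k}^s$. For a sequence $V$ and a function $f$, set
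\[
\|V\|_{\ell^2_s}=\|\jb{k}^sV_k\|_{\ell^2(\Z)},\qquad \|f\|_{H^s}=\|\widehat f\|_{\ell^2_s}.
\]
The Bourgain norm is $\|u\|_{X^{s,b}}=\|W_{-t}u\|_{H^b(\R;H^s)}$, and $X^{s,b}_T$ is the space of restrictions to $[-T,T]$ with the quotient norm. For $b>\frac12$ it embeds in $C([-T,T];H^s)$. Implicit constants may depend on $p$, $T$ and the exponents involved.

Free waves are $2\pi$-periodic in time. Bourgain's Strichartz estimate \cite{Bou93} states that $\|W_tf\|_{L^q(\T^2)}\lesssim\|f\|_{H^\sigma}$ for $6\leq q<\infty$ and $\sigma>\frac12-\frac3q$. We use two instances of it:
\begin{equation}\label{Str}
\|W_tf\|_{L^6(\T^2)}\lesssim\|f\|_{H^\delta}\quad(\delta>0),\qquad
\|W_tf\|_{L^{3(p-1)}(\T^2)}\lesssim\|f\|_{H^s}\quad(s>s_*).
\end{equation}
They give the following standard bound, which involves no smoothing and even allows a small loss.

\begin{lemma}\label{product}
Let $s>s_*$, $r<s$ and $b>\frac12$. Then
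\begin{align}
\big\|W_tf_1\,\overline{W_tf_2}\cdots W_tf_p\big\|_{L^2(\T;H^r)}&\lesssim\prod_{j=1}^p\|f_j\|_{H^s},\label{free}\\
\big\||u|^{p-1}u\big\|_{L^2([-T,T];H^r)}&\lesssim\|u\|_{X^{s,b}_T}^p.\label{transfer}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $r\geq0$ and that the $f_j$ are trigonometric polynomials. By Plancherel's theorem on $\T^2$, the left side of \eqref{free} does not decrease when the Fourier coefficients of the $f_j$ are replaced by their moduli. After this replacement, the inequality $\jb{k_1-k_2+\dots+k_p}^r\lesssim\sum_j\jb{k_j}^r$ bounds it by a constant times
\[
\sum_j\Big\|W_tJ^rf_j\prod_{i\neq j}W_tf_i\Big\|_{L^2(\T^2)}
\leq\sum_j\|W_tJ^rf_j\|_{L^6}\prod_{i\neq j}\|W_tf_i\|_{L^{3(p-1)}}.
\]
Now \eqref{Str} gives \eqref{free}.

For \eqref{transfer} we use the usual transference argument (cf.\ \cite[Lemma 2.9]{Tao}). If $u\in X^{s,b}$, then Fourier inversion in time and the Cauchy--Schwarz inequality give
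\[
u(t)=\int_\R e^{it\lambda}W_tf_\lambda\,d\lambda,\qquad\int_\R\|f_\lambda\|_{H^s}\,d\lambda\lesssim\|u\|_{X^{s,b}}.
\]
By \eqref{Str}, the first integral converges in $L^p([-T,T]\times\T)$. Insert it into each of the $p$ factors of $|u|^{p-1}u$, and apply Minkowski's inequality and \eqref{free}.
\end{proof}

\subsection{Resonant Decomposition}\label{resonant}

Let $u$ and $\theta$ be as in Theorem \ref{main}. The function $v=e^{-i\theta}u$ satisfies $v(0)=u_0$ and
\begin{equation}\label{gauged}
iv_t+v_{xx}\pm\mathcal N(v)=0,\qquad
\mathcal N(v)=|v|^{p-1}v-\frac{p+1}{4\pi}\|v\|_{L^{p-1}(\T)}^{p-1}\,v.
\end{equation}
Let $\Gamma_k$ be the set of $(k_1,\dots,k_p)\in\Z^p$ with $k_1-k_2+\dots+k_p=k$. On $\Gamma_k$ define
\[
\Phi=k^2-k_1^2+k_2^2-\dots-k_p^2,\qquad c=1-\#\{j\text{ odd}:k_j=k\}.
\]
For every trigonometric polynomial $f$ we have
\begin{equation}\label{symbol}
\widehat{\mathcal N(f)}_k=\sum_{\Gamma_k}c\;\widehat f_{k_1}\overline{\widehat f_{k_2}}\cdots\widehat f_{k_p}.
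\end{equation}
Indeed, for each of the $\frac{p+1}2$ odd indices $j$, the products with $k_j=k$ add up to $\frac1{2\pi}\|f\|_{L^{p-1}}^{p-1}\widehat f_k$.

Let $n_1\geq n_2\geq n_3$ be the three largest of the numbers $\jb{k_1},\dots,\jb{k_p}$, counted with multiplicity.

\begin{lemma}\label{dichotomy}
Every tuple in $\Gamma_k$ with $c\neq0$ satisfies at least one of the following:
\begin{itemize}
\item[A)] $|\Phi|\geq|k|/2$;
\item[B)] $|k|<2p^2n_2n_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|k|\geq2p^2n_2n_3$, and choose $\ell$ with $\jb{k_\ell}=n_1$. The other entries have modulus less than $n_2$. Hence none of them equals $k$, and their total contribution to $\Phi$ is at most $pn_2^2$ in modulus. If $\ell$ is even, then $\Phi\geq k^2-pn_2^2\geq k^2/2\geq|k|/2$.

If $\ell$ is odd, then $c\neq0$ says that the integer $d=k-k_\ell$ is non-zero. Since $d$ is a signed sum of the other entries,
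\[
|d|\leq pn_2\leq|k|\qquad\text{and}\qquad n_2\leq1+|d|+(p-2)n_3\leq p|d|n_3.
\]
As $k^2-k_\ell^2=d(2k-d)$, we conclude that
\[
|\Phi|\geq|d||k|-pn_2^2\geq|d|\big(|k|-p^2n_2n_3\big)\geq|k|/2.\qedhere
\]
\end{proof}

\subsection{Reduction to a Time-Independent Estimate}\label{timeind}

Put $a_k(t)=e^{ik^2t}\widehat v_k(t)$. By \eqref{transfer} we have $v\in L^p([-T,T]\times\T)$, and by H\"older's inequality $\mathcal N$ maps this space continuously into $L^1([-T,T]\times\T)$. So \eqref{gauged} shows that $a_k$ is absolutely continuous, with
\begin{equation}\label{ode}
a_k'=\pm ie^{ik^2t}\widehat{\mathcal N(v)}_k.
\end{equation}
Define
\begin{equation}\label{defV}
V_k=|a_k(0)|+\int_{-T}^T|a_k'(t)|\,dt,\qquad
M_k[V]=\sum_{\Gamma_k,\ c\neq0}\frac{V_{k_1}\cdots V_{k_p}}{\jb{\Phi}}.
\end{equation}
The second formula defines $M_k[V]\in[0,\infty]$ for any non-negative sequence $V$.

\begin{lemma}\label{reduction}
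Uniformly in $k\in\Z$, we have $\sup_{|t|\leq T}|a_k(t)-a_k(0)|\lesssim M_k[V]$.
\end{lemma}

\begin{proof}
By M.~Riesz's theorem, the partial sums of the spatial Fourier series of $v$ converge to $v$ in $L^p([-T,T]\times\T)$. Hence \eqref{ode}, \eqref{symbol} and the continuity of $\mathcal N$ give
\[
a_k(t)-a_k(0)=\pm i\lim_{N\to\infty}\sum_{\Gamma_k,\ n_1\leq N}c\int_0^te^{it'\Phi}P(t')\,dt',\qquad
P=a_{k_1}\overline{a_{k_2}}\cdots a_{k_p}.
\]
Since $\sup|a_j|\leq V_j$ and $\int_{-T}^T|a_j'|\leq V_j$, we have
\[
\sup|P|\leq V_{k_1}\cdots V_{k_p},\qquad\int_{-T}^T|P'|\leq p\,V_{k_1}\cdots V_{k_p}.
\]
Estimating directly when $\Phi=0$, and integrating by parts once when $|\Phi|\geq1$, we obtain
\[
\Big|\int_0^te^{it'\Phi}P(t')\,dt'\Big|\lesssim\frac{V_{k_1}\cdots V_{k_p}}{\jb{\Phi}}.
\]
The lemma follows because $|c|\leq p$.
\end{proof}

\subsection{The Main Lemma}\label{mainlemma}

\begin{lemma}\label{key}
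Let $r>s_*$ and $\rho<r+\min(r,1)$. Then every non-negative sequence $V$ satisfies
\[
\|M[V]\|_{\ell^2_\rho}\lesssim\|V\|_{\ell^2_r}^p.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $V$ has finite support. Let $f=\sum_kV_ke^{ikx}$. Lemma \ref{dichotomy} gives $M[V]\leq M^A+M^B$, where $M^A_k$ and $M^B_k$ are the sums of $V_{k_1}\cdots V_{k_p}/\jb{\Phi}$ over the tuples in $\Gamma_k$ that satisfy A and B, respectively.

\smallskip
\textbf{Case A.} Suppose first that $r>\frac12$. Since $\rho<r+1$ and $\jb{\Phi}\geq\jb{k}/2$, we have
\[
\|M^A\|_{\ell^2_\rho}\lesssim\big\||f|^{p-1}f\big\|_{H^r}\lesssim\|f\|_{H^r}^p,
\]
because $H^r$ is an algebra.

Now suppose that $r\leq\frac12$. Let $S_{k,\mu}$ be the sum of $V_{k_1}\cdots V_{k_p}$ over the tuples in $\Gamma_k$ with $\Phi=\mu$, so that
\[
|W_tf|^{p-1}W_tf=\sum_{k,\mu}S_{k,\mu}\,e^{ikx+i(\mu-k^2)t}.
\]
By the Cauchy--Schwarz inequality,
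\[
M^A_k=\sum_{|\mu|\geq|k|/2}\frac{S_{k,\mu}}{\jb{\mu}}\lesssim\jb{k}^{-1/2}\Big(\sum_\mu S_{k,\mu}^2\Big)^{1/2}.
\]
Since $\rho-\frac12<2r-\frac12\leq r$, Plancherel's theorem and \eqref{free} yield
\[
\|M^A\|_{\ell^2_\rho}\lesssim\big\||W_tf|^{p-1}W_tf\big\|_{L^2(\T;H^{\rho-1/2})}\lesssim\|f\|_{H^r}^p.
\]

\smallskip
\textbf{Case B.} Here $\jb{k}\lesssim n_2n_3$. We always have $\jb{k}\leq pn_1$, so $\jb{k}^2\lesssim n_1n_2n_3$. As $\rho<2r$, we can choose $0<\sigma<r$ with $\delta=2\sigma-\rho>0$. Then
\[
\jb{k}^\rho\lesssim\jb{k}^{-\delta}(n_1n_2n_3)^\sigma\leq\jb{k}^{-\delta}\sum_L\prod_{j\in L}\jb{k_j}^\sigma,
\]
where $L$ runs over the three-element subsets of $\{1,\dots,p\}$.

Let $g$ be a non-negative, finitely supported sequence, and put $f_0=\sum_k\jb{k}^{-\delta}g_ke^{ikx}$. Put $f^L_j=J^\sigma f$ for $j\in L$, and $f^L_j=f$ otherwise. The function
\[
K(t)=\sum_{\mu\in\Z}\frac{e^{-i\mu t}}{\jb{\mu}}
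\]
lies in $L^q(\T)$ for all $q<\infty$ by the Hausdorff--Young inequality, and $\frac1{2\pi}\int_\T K(t)e^{it\Phi}\,dt=\jb{\Phi}^{-1}$. All terms are non-negative, so after inserting the bound for $\jb{k}^\rho$ we may sum over the whole of $\Gamma_k$. This gives
\[
\sum_k\jb{k}^\rho M^B_kg_k\lesssim\sum_L\int_{\T^2}K(t)\,\overline{W_tf_0}\;W_tf^L_1\,\overline{W_tf^L_2}\cdots W_tf^L_p\,dx\,dt.
\]
Since $\frac2{3(p-1)}+\frac46+\frac{p-3}{3(p-1)}=1$, H\"older's inequality and \eqref{Str} bound each integral by
\[
\|K\|_{L^{3(p-1)/2}}\,\|W_tf_0\|_{L^6}\,\|W_tJ^\sigma f\|_{L^6}^3\,\|W_tf\|_{L^{3(p-1)}}^{p-3}\lesssim\|g\|_{\ell^2}\|f\|_{H^r}^p,
\]
where the Lebesgue norms are taken on $\T^2$. By duality, $\|M^B\|_{\ell^2_\rho}\lesssim\|f\|_{H^r}^p$.
\end{proof}

\begin{remark}
Lemma \ref{key} fails for $\rho>r+\min(r,1)$. For large $n$, consider the tuples
\[
(n^2+n,\,0,\,n+1,\,0,\,-n)\qquad\text{and}\qquad(n,\,0,\,1,\,0,\,0),
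\]
padded with zeros to length $p$. Both have $c=1$. The first has $k=n^2+n+1$ and $\Phi=0$, and the second has $k=n+1$ and $\Phi=2n$. Take $V_j=\jb{j}^{-r}$ if $j$ is an entry of the tuple, and $V_j=0$ otherwise. Then $\|V\|_{\ell^2_r}\leq2$, while $\jb{k}^\rho M_k[V]\gtrsim n^{2(\rho-2r)}$ in the first case and $\jb{k}^\rho M_k[V]\gtrsim n^{\rho-r-1}$ in the second.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r\in(s_*,s)$ so close to $s$ that $s+\varepsilon<r+\min(r,1)$, and let $V$ be the sequence in \eqref{defV}. By \eqref{ode}, Minkowski's inequality and the identity $\mathcal N(v)=e^{-i\theta}\mathcal N(u)$,
\[
\|V\|_{\ell^2_r}\leq\|u_0\|_{H^r}+\int_{-T}^T\|\mathcal N(u(t))\|_{H^r}\,dt\lesssim R+R^p.
\]
In the last step we used \eqref{transfer} for the first term of $\mathcal N(u)$, and $H^s\subset L^{p-1}$ for the second. Lemmas \ref{reduction} and \ref{key} now give
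\[
\Big(\sum_k\jb{k}^{2(s+\varepsilon)}\sup_{|t|\leq T}|a_k(t)-a_k(0)|^2\Big)^{1/2}\lesssim\|V\|_{\ell^2_r}^p\lesssim(R+R^p)^p.
\]
Because the supremum is inside the sum, the series
\[
u(t)-e^{i\theta(t)}W_tu_0=e^{i\theta(t)}\sum_k\big(a_k(t)-a_k(0)\big)e^{i(kx-k^2t)}
\]
converges in $H^{s+\varepsilon}$ uniformly on $[-T,T]$. Its terms are continuous in $t$, so its sum belongs to $C([-T,T];H^{s+\varepsilon})$ and obeys the stated bound.
\end{proof}

\end{document}
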